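\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal parabolic boundary Harnack inequality]{Optimal parabolic boundary Harnack inequality in convex and exterior $C^1$ domains}
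\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic equations, boundary Harnack, convex domains, log-concavity.}

\begin{abstract}
We consider two solutions of a non-divergence parabolic equation that vanish on the boundary of a moving Lipschitz domain. Their quotient is known to be $C^{1-\eps}$ if the domain is $C^1$ and the coefficients are continuous. We show that an exterior $C^1$ condition on the time slices is enough, with VMO coefficients and any Lipschitz constant, and we find the optimal modulus of continuity. In particular, for Dini data the quotient is Lipschitz in convex and in exterior $C^{1,\mathrm{Dini}}$ domains.

We also prove a converse. In the stationary case, at a boundary point with a tangent cone, the $C^{1-\eps}$ estimate holds for all constant coefficient operators if and only if the cone is convex.
\end{abstract}

\maketitle

\section{Introduction}

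This paper concerns the quotient of two solutions $u_1,u_2$ of
\begin{equation}\label{eq}
\left\lbrace\begin{array}{rcll}
\partial_tu_i+Lu_i&=&f_i&\text{in }\Omega\\
u_i&=&0&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
near a point of the lateral boundary of $\Omega\subset\R^{n+1}$. Here
\begin{equation}\label{op}
Lu=-\tr(A(x,t)D^2u)+b(x,t)\cdot\nabla u,\qquad 0<\lambda I\le A=A^T\le\Lambda I,\qquad |b|\le\Lambda.
\end{equation}

In a Lipschitz domain, and for $f_i=0$, the quotient is H\"older continuous with a small exponent; see \cite{FSY99} and the references in \cite{To24}. In a $C^{k,\alpha}$ domain it is $C^{k,\alpha}$, by De Silva and Savin \cite{DS15} in the elliptic case and by Banerjee and Garofalo \cite{BG16} and Kukuljan \cite{Ku22} in the parabolic one; see also \cite{AFV24,DJ25}. For elliptic equations in divergence form, this was extended to two-sided Dini conditions in \cite{JV23,DJV23}.

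The borderline case is \cite[Theorem 1.2]{Ku22}. If $\Omega$ is parabolic $C^1$, $A$ is continuous, $f_i$ are bounded and $u_2$ is bounded below by a multiple of the distance to the boundary, then $u_1/u_2\in C^{1-\eps}_p$ for all $\eps>0$. Torres-Latorre \cite{To24} then treated domains with a small Lipschitz constant, without the lower bound on $u_2$. For the heat equation she obtained the exponent $1-\eps$ when the Lipschitz constant is small in terms of $\eps$. All these results with exponent close to one or higher compare the domain with a half-space.

We have two aims. The first is to show that the relevant geometric property is convexity rather than flatness. The second is to replace $r^{1-\eps}$ by the optimal modulus of continuity, and so to reach $\eps=0$.

\begin{definition}\label{domain}
Let $\ell\ge1$. We call $\Omega=\{x_n>F(x',t)\}$ an \emph{$\ell$-Lipschitz domain} if $F(0,0)=0$ and
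$$|F(x',t)-F(y',s)|\le\ell\big(|x'-y'|+|t-s|^{1/2}\big).$$
Let $\omega\colon(0,2]\to[0,1]$ be nondecreasing. We say that $\Omega$ has \emph{exterior modulus $\omega$} if for each $x'\in B_1'$ and $|t|<1$ there is $\xi\in\R^{n-1}$ with
\begin{equation}\label{ext}
F(y',t)\ge F(x',t)+\xi\cdot(y'-x')-|y'-x'|\,\omega(|y'-x'|)\qquad\text{for all }y'\in B_1'.
\end{equation}
\end{definition}

Condition \eqref{ext} is one-sided and involves one time slice at a time. It holds with $\omega=0$ if the slices are convex, and with $\omega(0+)=0$ in $C^1$ domains. In the stationary case, domains with $\omega(0+)=0$ are also called quasiconvex \cite{ZZ}. We measure the coefficients, which we take to be defined in $\R^{n+1}$, with the same modulus:
\begin{equation}\label{vmo}
\fint_{Q_r(X)}\Big|A-\fint_{Q_r(X)}A\Big|\le\omega(r)\qquad\text{for all }X\in\R^{n+1},\ r\le1.
\end{equation}
We write $X=(x,t)$, $|X|_p=|x|+|t|^{1/2}$, and
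$$d(X)=x_n-F(x',t),\qquad \cC_r=\{|x'|<r,\ |t|<r^2,\ 0<d<r\}.$$
Let $X_*$ be the point with $x'=0$, $t=-3/4$ and $d=1/2$.

\begin{theorem}\label{main}
There are $\eps_*,C_*>0$, depending only on $n,\lambda,\Lambda,\ell$, with the following property. Let $\Omega$ be an $\ell$-Lipschitz domain with exterior modulus $\omega$, let $L$ satisfy \eqref{op} and \eqref{vmo}, and suppose that $\omega(r_*)\le\eps_*$ for some $r_*\in(0,1]$. Let $u_1,u_2$ solve \eqref{eq} in $\cC_1$, with $0<u_2\le1$, $u_2(X_*)\ge m>0$, and
\begin{equation}\label{rhs}
|f_i|\le K_i\,\eta(d)\,\frac{u_2}{d},\qquad i=1,2,
\end{equation}
where $\eta\colon(0,1]\to[0,1]$ is nondecreasing. Set
\begin{equation}\label{sigma}
\sigma(r)=r\left(1+\int_r^1\eta(s)\frac{ds}{s}\right)\exp\left(C_*\int_r^1\omega(s)\frac{ds}{s}\right).
\end{equation}
Then, for all $X,Y\in\cC_{1/2}$ with $0<|X-Y|_p\le1$,
$$\Big|\frac{u_1}{u_2}(X)\Big|+\frac{1}{\sigma(|X-Y|_p)}\Big|\frac{u_1}{u_2}(X)-\frac{u_1}{u_2}(Y)\Big|\le C\big(\|u_1\|_{L^\infty(\cC_1)}+K_1\big).$$
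The constant $C$ depends only on $n,\lambda,\Lambda,\ell,r_*,m$ and $K_2$.
\end{theorem}

Three cases can be read off from \eqref{sigma}.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, the following hold in $\cC_{1/2}$.
\begin{itemize}
\item[(a)] If $\omega(0+)=0$, then $u_1/u_2\in C^{1-\eps}_p$ for every $\eps\in(0,1)$.
\item[(b)] If $\int_0^1(\omega+\eta)\,ds/s<\infty$, then $u_1/u_2$ is Lipschitz with respect to $|\cdot|_p$. This covers every Lipschitz domain with convex slices, if $A$ is Dini continuous and $f_i=0$.
\item[(c)] If $\omega\equiv\delta\le\eps_*$ and $f_i=0$, then $u_1/u_2\in C_p^{1-C_*\delta}$.
\end{itemize}
\end{corollary}

\begin{remark}
If $u_2\ge c\,d$ and the $f_i$ are bounded, then \eqref{rhs} holds with $\eta\equiv1$. After localising, (a) therefore contains \cite[Theorem 1.2]{Ku22}. It also allows convex edges and corners, arbitrary $C^{1/2}$ motion in time, and discontinuous coefficients. Part (c) applies to domains with Lipschitz constant $\delta$, and gives a linear rate for the exponent in \cite{To24}. We do not treat the measurable coefficients and $L^q$ right-hand sides of \cite{To24}, for which the exponents are smaller.

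Moduli of the form \eqref{sigma} appear in the estimates for a single solution in \cite{To24b,AT26}. Those do not control the quotient, since the denominator vanishes. For harmonic functions in the plane, the question reduces to classical distortion estimates for conformal maps.
\end{remark}

The next result says that convexity is the correct condition on the blow-ups. We call a function $w$ \emph{$C^\gamma$ at $0$} if $|w(x)-a|\le C|x|^\gamma$ near $0$ for some $a$ and $C$.

\begin{theorem}\label{cones}
Let $n\ge2$ and let $\Omega=\{x_n>F(x')\}\subset\R^n$ be Lipschitz, with $F(0)=0$. Suppose that $F(rx')/r\to F_0(x')$ as $r\to0$, and let $\Gamma=\{x_n>F_0(x')\}$. Consider pairs of solutions $u_1$ and $u_2>0$ of $\tr(AD^2u)=0$ in $\Omega$ near $0$ that vanish on $\partial\Omega$, where $A$ is constant and positive definite.
\begin{itemize}
\item[(a)] If $\Gamma$ is convex, then $u_1/u_2$ is $C^\gamma$ at $0$ for every $\gamma<1$, every $A$ and every pair.
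\item[(b)] If $\Gamma$ is not convex, then for every $\gamma>1/2$ there are a matrix $A$ and a pair such that $u_1/u_2$ is not $C^\gamma$ at $0$.
\end{itemize}
\end{theorem}

Finally, the dependence of $\sigma$ on each of the data is optimal up to the value of $C_*$, even in the setting of \cite{Ku22}. In particular, none of the Dini conditions in Corollary \ref{cor}(b) can be replaced by a non-Dini concave modulus.

\begin{proposition}\label{sharp}
Let $n\ge2$, and let $\omega,\eta$ as above be concave, with $\omega(0+)=0$. There are an absolute constant $c>0$ and stationary solutions of \eqref{eq}, with $b=0$ and $u_2\ge cd$, whose quotient has oscillation in $\Omega\cap B_r$, $r<1$, at least
\begin{itemize}
\item[(i)] $cr\exp\big(c\int_r^1\omega\,ds/s\big)$, where $L=-\Delta$, $f_i=0$, and $\nabla F$ has modulus of continuity $\omega$;
\item[(ii)] $cr\exp\big(c\int_r^1\omega\,ds/s\big)$, where $F=0$, $f_i=0$, and $A$ is continuous and satisfies \eqref{vmo};
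\item[(iii)] $cr\int_r^1\eta\,ds/s$, where $F=0$, $L=-\Delta$, and \eqref{rhs} holds.
\end{itemize}
\end{proposition}

\subsection{Strategy of the proofs}
We replace the half-space by a domain with convex slices, and the function $x_n$ by a solution $h$ that is log-concave in $x$. Such a solution comes from the work of Borell \cite{Bo74} and Brascamp and Lieb \cite{BL76}. A quotient $v/h$ solves an equation with a singular but monotone drift, and this yields a gradient bound. This use of log-concavity goes back to \cite{SWYY85,BE85}. Here we need a local version in moving domains.

Condition \eqref{ext} provides, at each boundary point, one convex model that approximates $\Omega$ at all scales. We show that solutions are approximated with an error that is \emph{linear} in $\omega$. The error is measured in $L^1$, because solutions are only H\"older continuous. We then group the scales into blocks on which $\int\omega\,ds/s$ is a small constant. Each block costs a fixed factor, however long it is, and this produces the exponential in \eqref{sigma}.

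\subsection{Notation}
We put $Q_r(X)=B_r(x)\times(t-r^2,t+r^2)$ and $Q_r^-(X)=B_r(x)\times(t-r^2,t]$, and we omit the centre when it is the origin. The cylinders in the variables $(x',t)$ are $Q_r'$. The parabolic boundary of $V$ is $\partial_pV$. The spaces $C_p^\gamma$ and the Lipschitz seminorm $[\,\cdot\,]_{\Lip}$ refer to $|\cdot|_p$. Solutions that vanish on the lateral boundary are extended by zero below it, and $\|u\|_r=\sup_{Q_r}|u|$.

A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\ell$. The letters $c,C$ denote universal constants unless we say otherwise. We fix $\kappa=\frac1{100(\ell+1)}$, and for $Y\in\Omega$ we set
$$W_Y=Q_{\kappa d(Y)}(Y),\qquad 2W_Y=Q_{2\kappa d(Y)}(Y).$$
On $2W_Y$ we have $\frac12d(Y)\le d\le\frac32d(Y)$.

\subsection{Organisation of the paper}
Section \ref{prelim} lists the results that we quote, and Section \ref{basic} contains two estimates valid in all Lipschitz domains. Convex models are studied in Section \ref{convex}. Theorem \ref{main} is proved in Section \ref{general}, and Theorem \ref{cones} and Proposition \ref{sharp} in Section \ref{optimal}. Two geometric lemmas are in the appendix.

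\section{Preliminaries}\label{prelim}

\subsection{Solutions and interior estimates}
Put $q=2n+2$. Solutions are continuous up to $\partial\Omega$, lie in $W^{2,1}_{q,\loc}$, and satisfy the equation almost everywhere. For continuous $A$, viscosity solutions are of this kind \cite{CKS00}.

We use freely the maximum principle, the Krylov--Safonov Harnack inequality with bounded lower order terms, and the local maximum principle $\sup_{Q_r}v\le C\fint_{Q_{2r}}v$ for subsolutions $v\ge0$. For operators with smooth coefficients we also use Schauder estimates, Hopf's lemma, and the solvability of the Dirichlet problem with continuous data in $\Omega\cap Q_r$. See \cite{KS80,Li96}.

The growth lemma of Krylov and Safonov will be used in the following form. Let $V\ni Y$ be relatively open in $Q=Q_r^-(Y)$, where $r\le C$ and $|Q\setminus V|\ge c|Q|$. If $(\partial_t+L)z\le g$ in $V$ and $z\le0$ on the relative boundary of $V$ in $Q$, then
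\begin{equation}\label{growth}
z(Y)\le(1-c_0)\sup_Vz_++Cr^2\Big(\fint_Q|g\chi_V|^{n+1}\Big)^{\frac1{n+1}},
\end{equation}
with $c_0\in(0,1)$ universal.

We also need the $W^{2,1}_q$ estimate for coefficients of small mean oscillation \cite{DK11}, combined with the Sobolev embedding. There is a universal $\eps_1\in(0,1)$ such that, if $r\le1$ and the mean oscillation of $A$ on cylinders of radius at most $2r$ is at most $\eps_1$, then
\begin{equation}\label{interior}
r[u]_{\Lip(Q_r)}+r^2\Big(\fint_{Q_r}|D^2u|^q\Big)^{1/q}\le C\Big(\|u\|_{2r}+r^2\|(\partial_t+L)u\|_{L^\infty(Q_{2r})}\Big).
\end{equation}

\subsection{The classical boundary Harnack inequality}
Let $E^\pm_r$ be the points with $x'=0$, $t=\pm r^2/2$ and $d=r/2$.

\begin{theorem}[{\cite[Theorem 1.1]{DS22}}]\label{DS}
Let $\Omega$ be $\ell$-Lipschitz and $b=0$. If $u,v>0$ solve $(\partial_t+L)u=(\partial_t+L)v=0$ in $\cC_r$, and $u$ vanishes continuously on $\partial\Omega$, then $u/v\le Cu(E_r^+)/v(E_r^-)$ in $\cC_{r/2}$.
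\end{theorem}

\section{Basic boundary estimates}\label{basic}

In this section $\Omega$ is $\ell$-Lipschitz and $L$ only satisfies \eqref{op}. The arguments are adaptations of known ones, which we include because of the singular right-hand sides. The first follows the method of \cite{CS07}.

\begin{lemma}\label{weighted}
There is a universal $\alpha_0\in(0,1)$ such that the following holds. Let $r\le1$, and let $V$ be the intersection of $\Omega$ with a cylinder contained in $Q_r$. Let $\beta\in(0,1]$ and $\alpha=\min(\beta,\alpha_0)$. Suppose that $(\partial_t+L)z\le g$ in $V$, that $z\le0$ on $\partial_pV$, and that
$$\Big(\fint_{W_Y}|g\chi_V|^{n+1}\Big)^{\frac1{n+1}}\le Jd(Y)^{\beta-2}\qquad\text{for all }Y\in V.$$
Then $z\le C_\beta Jr^{\beta-\alpha}d^\alpha$ in $V$.
\end{lemma}

\begin{proof}
Scale to $r=1$. Fix $\eps>0$ and a time $t_1$ below the top of $V$. Let $M$ be the supremum of $(z-\eps)/d^\alpha$ in $V\cap\{t\le t_1\}$. If $M>0$, it is attained at some $Y\in V$. Put $\rho=d(Y)$. A fixed fraction of $Q^-_{2\rho}(Y)$ lies outside $\Omega$, and $d\le(3+4\ell)\rho$ in this cylinder.

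Choose $\vartheta$ with $\vartheta^\alpha=c_0/4$. We apply \eqref{growth} to $z-\eps-M(\vartheta\rho)^\alpha$ on the subset of $V\cap Q^-_{2\rho}(Y)$ where it is positive. There $d>\vartheta\rho$, so this set is covered by at most $C_\beta$ cylinders $W_{Y'}$ centred in it. Hence
$$(1-c_0/4)M\rho^\alpha\le(1-c_0)(3+4\ell)^\alpha M\rho^\alpha+C_\beta J\rho^\beta.$$
If $\alpha_0$ satisfies $(1-c_0)(3+4\ell)^{\alpha_0}\le1-c_0/2$, we obtain $M\le C_\beta J$.
\end{proof}

As a consequence, if $u=0$ on $\partial\Omega$ and $|(\partial_t+L)u|\le J/d$ in $\Omega\cap Q_r$, then
\begin{equation}\label{decay}
|u|\le C(\|u\|_r+rJ)(d/r)^{\alpha_0}\qquad\text{in }\Omega\cap Q_{3r/4}.
\end{equation}
To see this, apply the lemma with $\beta=1$ to $\pm u-\|u\|_r\psi(x/r,t/r^2)$, where $\psi\ge0$ is smooth, vanishes in $Q_{3/4}$ and equals $1$ near $\partial Q_1$.

The second lemma is a Harnack inequality without time lag. Its proof follows \cite{Sa81,FSY99}. It is important that $m$ and $K$ affect only the range of scales.

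\begin{lemma}\label{backward}
Let $0<u\le1$ in $\cC_1$, $u=0$ on $\partial\Omega$, $u(X_*)\ge m$ and $|(\partial_t+L)u|\le Ku/d$. There are universal $c,\mu>0$, and $\bar r>0$ depending also on $m$ and $K$, such that
$$u(Y)\ge c\Big(\frac{d(Y)}r\Big)^{\mu}\sup_{Q_r(Z)}u\qquad\text{for }Y\in\Omega\cap Q_r(Z),$$
whenever $r\le\bar r$ and $Z\in\partial\Omega$ lies over $Q'_{1/2}$. In particular, $\sup_{Q_r(Z)}u\le C\sup_{Q_{r/2}(Z)}u$.
\end{lemma}

\begin{proof}
Let $R=c/(1+K)$, with $c$ so small that the points used below at scales up to $R$ lie in $\cC_{3/4}$ and satisfy $Kd\le1$. We regard the right-hand side as a zero order term. Harnack's inequality then has a universal constant on the cylinders $W_Y$.

Let $Z_\rho^\pm$ be the point of height $d=\rho$ over $(z',s\pm2\rho^2)$, where $Z=(z,s)$. Harnack chains that follow the graph give a universal $\mu$ such that, for $\rho\le R$ and $Y\in\Omega\cap Q_{5\rho/4}(Z)$,
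\begin{equation}\label{chain}
c\Big(\frac{d(Y)}\rho\Big)^\mu u(Z_\rho^-)\le u(Y)\le C\Big(\frac\rho{d(Y)}\Big)^\mu u(Z_\rho^+),\qquad u(Z^-_{\rho/2})\ge2^{-\mu}u(Z_\rho^-).
\end{equation}

\emph{Step 1.} We prove the Carleson estimate $\sup_{Q_\rho(Z)}u\le Cu(Z_\rho^+)$. Let $e(Y)$ be the largest $e$ with $Q_{e\rho}(Y)\subset Q_{5\rho/4}(Z)$, and let $Y$ maximise $e^\mu u$. Suppose that $d(Y)\le\vartheta e(Y)\rho$, with $\vartheta\le1/8$. Apply \eqref{decay} at the boundary point below $Y$, with radius $e(Y)\rho/4$. This gives $u(Y)\le C\vartheta^{\alpha_0}2^\mu u(Y)$, which is false for a small universal $\vartheta$. So $d(Y)>\vartheta e(Y)\rho$, and \eqref{chain} gives $e(Y)^\mu u(Y)\le Cu(Z_\rho^+)$. This proves the estimate. It holds equally at the boundary points near $Z$.

\emph{Step 2.} Translate $Z$ to the origin and let $r\le\bar r$. Among the radii $2^jr\le R$, $j\ge0$, let $\rho$ maximise $\rho^{-\mu-1}\|u\|_\rho$. A chain from $X_*$ to $Z_R^-$ and \eqref{chain} give $\|u\|_r\ge c_1r^\mu$, where $c_1$ depends also on $m$ and $K$. Thus $\rho^{\mu+1}\le r/c_1$, and $\rho$ is small when $\bar r$ is small. Let $N\ge4$ be a universal power of $2$, to be chosen. We may assume $N\rho\le R$, and then $\|u\|_{N\rho}\le N^{\mu+1}\|u\|_\rho$.

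Let $M$ be the supremum of $u$ on $B_{N\rho}\times\{-5\rho^2\}$. The function
$$\psi=2e^{-N/\sqrt n}\,e^{2\Lambda(5+t/\rho^2)}\sum_{i=1}^n\cosh(x_i/\rho)$$
is a supersolution, and $\psi\ge1$ when $|x|=N\rho$ and $t\ge-5\rho^2$. Apply Lemma \ref{weighted}, with $\beta=1$, to $u-M-\|u\|_{N\rho}\psi$ in $\Omega\cap(B_{N\rho}\times(-5\rho^2,\rho^2))$. We get
$$\|u\|_\rho\le M+CN^{\mu+1}\big(e^{-N/\sqrt n}+KN\rho\big)\|u\|_\rho.$$
Choose first $N$ and then $\bar r$ so that this forces $\|u\|_\rho\le2M$.

On the other hand, $M\le Cu(Z_\rho^-)$. For points with $d\ge\rho$ this follows from a Harnack chain. For the others we first use Step 1 at the boundary point below, and then a chain from time $-3\rho^2$. Therefore
$$u(Z_r^-)\ge(r/\rho)^\mu u(Z_\rho^-)\ge c(r/\rho)^{\mu+1}\|u\|_\rho\ge c\|u\|_r,$$
and \eqref{chain} finishes the proof.
\end{proof}

\section{Boundary Harnack estimate in domains with convex slices}\label{convex}

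A \emph{convex model} is a pair $(G,B)$ of smooth functions such that
\begin{itemize}
\item $D=\{x_n>G(x',t)\}$ is $(\ell+1)$-Lipschitz and $G$ is convex in $x'$;
\item $B=B(t)$ is a symmetric matrix with $\lambda I\le B\le\Lambda I$ and $\int_\R|B'|\,dt\le\eps_1$.
\end{itemize}
No constant will depend on the smoothness of $G$ and $B$. We write $H=\partial_t-\tr(B(t)D^2)$ and $d_G=x_n-G$, and we denote the time slices of $D$ by $D_t$.

Let $h$ be the bounded solution of $Hh=0$ in $D\cap\{t>-1\}$ that equals $1$ at $t=-1$ and $0$ on $\partial D$. It is given by
$$h(x,t)=\mathbb P\big(x+\Xi_s\in D_s\text{ for all }s\in[-1,t]\big),\qquad \Xi_s=\int_s^t\sqrt{2B}\,d\mathsf W,$$
where $\mathsf W$ is a Brownian motion. This formula has three consequences.

First, $h$ is nondecreasing in $x_n$.

Second, $\log h(\cdot,t)$ is concave in $D_t$. Indeed, let $\mathcal A_x$ be the open set of continuous paths that satisfy the constraint. Since the slices are convex, $\vartheta\mathcal A_x+(1-\vartheta)\mathcal A_y\subset\mathcal A_{\vartheta x+(1-\vartheta)y}$. The law of $\Xi$ is Gaussian, so the left-hand set has probability at least $\mathbb P(\mathcal A_x)^\vartheta\,\mathbb P(\mathcal A_y)^{1-\vartheta}$ by \cite{Bo74}.

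Third, $h\ge1/2$ where $d_G\ge C$ and $t\le0$. By Harnack's inequality, Lemma \ref{backward} then applies to $h$ with $K=0$ and a universal $m$. Together with \eqref{interior}, it gives a universal $r_h>0$ such that
\begin{equation}\label{h}
\|h\|_r\le C\|h\|_{r/2}\quad\text{for }r\le r_h,\qquad|\nabla\log h|\le C/d_G\quad\text{in }D\cap Q_{r_h}.
\end{equation}

Set $\cS_r=B_{\kappa r}(\tfrac r2e_n)\times(-2\kappa^2r^2,-\kappa^2r^2)$. This set lies at height at least $r/4$ in every $(\ell+1)$-Lipschitz domain.

\begin{proposition}\label{model}
There is a universal $\kappa_1\in(0,1)$ such that the following holds. Let $r\le r_h$, and let $Hv=0$ in $D\cap Q_r$ and $v=0$ on $\partial D\cap Q_r$. Then $w=v/h$ is smooth up to $\partial D\cap Q_r$, and
\begin{equation}\label{modelLip}
\sup_{D\cap Q_{\kappa_1r}}|w|+r[w]_{\Lip(D\cap Q_{\kappa_1r})}\le\frac{C}{\|h\|_r}\fint_{Q_r}|v|.
\end{equation}
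If $v\ge0$, then also $w(0)\ge c\,\|h\|_r^{-1}\sup_{\cS_r}v$.
\end{proposition}

\begin{proof}
Smoothness follows from Schauder estimates and from Hopf's lemma for $h$.

\emph{Step 1: bounds for $w$.} The function $|v|$ is a subsolution in $Q_r$, so $\|v\|_{r/2}\le C\fint_{Q_r}|v|$. Let $v^*$ solve $Hv^*=0$ in $D\cap Q_{r/2}$ with boundary values $|v|$. Then $|v|\le v^*\le\|v\|_{r/2}$. We use Theorem \ref{DS} in the box $\cC_{\kappa r}$ of $D$, adding a small multiple of $h$ to a nonnegative solution to make it positive. By Lemma \ref{backward}, $h(E^-_{\kappa r})\ge c\|h\|_r$. Hence $|w|\le C\|v\|_{r/2}/\|h\|_r$ in $D\cap Q_{cr}$.

If $v\ge0$, the same theorem gives $w(0)\ge cv(E^-_{\kappa r})/\|h\|_r$, and $v(E^-_{\kappa r})\ge c\sup_{\cS_r}v$ by Harnack's inequality.

\emph{Step 2: the gradient.} Rescale $Q_{cr}$ to $Q_R$, with $R$ large and universal, and normalise so that $|w|\le1$ in $D\cap Q_R$. Both $w$ and $1/h$ are annihilated by
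$$\cL=\partial_t-\tr(BD^2)-2B\nabla\log h\cdot\nabla.$$
Put $\Theta(t)=\lambda^{-1}\int_{-\infty}^t|B'|$ and $\tilde B=e^{-\Theta}B$. Then $0\le\Theta\le1/\lambda$ and $\tilde B'\le0$. Let $P=\tilde B\nabla w\cdot\nabla w$. Differentiating $\cL w=0$ and using $D^2\log h\le0$, we find
\begin{align*}
\cL P&=\tilde B'\nabla w\cdot\nabla w-2e^{-\Theta}\tr(BD^2wBD^2w)+4e^{-\Theta}(D^2\log h)B\nabla w\cdot B\nabla w\\
&\le-c|D^2w|^2.
\end{align*}

We centre the cutoff at $\bar x=(2\ell+3)e_n$, which satisfies $d_G(\bar x,t)\ge1$ for $|t|\le2$. Let
$$\zeta=C_1(t+2)-\tilde B^{-1}(x-\bar x)\cdot(x-\bar x),\qquad V=D\cap\{\zeta>0,\ t\le1\}.$$
Take $C_1$ so that $\zeta\ge1$ in $Q_1$, and $R$ so that $\overline V\subset Q_R$. By concavity and \eqref{h}, in $V$ we have
$$\nabla\log h(x,t)\cdot(x-\bar x)\le\nabla\log h(\bar x,t)\cdot(x-\bar x)\le C.$$
Since $\tilde B^{-1}$ is nondecreasing, it follows that
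$$\cL\zeta\le C_1+2ne^\Theta+4e^\Theta\nabla\log h\cdot(x-\bar x)\le C,$$
and so $\cL(\zeta^2)\le C$ in $V$. Consequently,
$$\cL(\zeta^2P)\le-c\zeta^2|D^2w|^2+C|\nabla w|^2+C\zeta|\nabla w||D^2w|\le C|\nabla w|^2.$$
Moreover $\cL(w^2)\le-2\lambda|\nabla w|^2$. So $\Psi=\zeta^2P+C_2w^2$ satisfies $\cL\Psi\le0$ in $V$ for a universal $C_2$.

The function $\Psi$ is bounded, so the subsolution $\Psi-\eps/h$ tends to $-\infty$ at $\partial D$. It is at most $C_2$ where $\zeta=0$. By the maximum principle, and letting $\eps\to0$, we get $\Psi\le C_2$. Thus $|\nabla w|\le C$ in $D\cap Q_1$.

\emph{Step 3: the time variable.} Let $X=(x,t)$ and $Y=(y,s)$ lie in $D\cap Q_c$, and let $\rho=|X-Y|_p$. On the ball $B_\rho(x+(2\ell+4)\rho e_n)$ we have $d_G\ge\rho$ at all times between $s$ and $t$. Let $\phi$ be a standard mollifier supported in this ball. At those times, by \eqref{h},
$$\Big|\partial_t\int w\phi\,dx\Big|=\Big|\int B\nabla w\cdot(2\phi\nabla\log h-\nabla\phi)\,dx\Big|\le C/\rho.$$
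The slices are convex, so $w(X)$ and $w(Y)$ differ from $\int w\phi\,dx$, taken at times $t$ and $s$ respectively, by at most $C\rho$. Hence $|w(X)-w(Y)|\le C\rho$. Scaling back gives \eqref{modelLip}.
\end{proof}

\section{Boundary Harnack estimate in exterior $C^1$ domains}\label{general}

We say that a convex model is \emph{$\delta$-close at scale $r$} if $r\le\delta$, $|F-G|\le\delta r$ in $Q_r'$, and
\begin{equation}\label{close}
\Big(\fint_{Q_\rho(Y)}|A-B|^q\Big)^{1/q}\le\delta\Big(1+\log\frac r\rho\Big)\qquad\text{whenever }Q_\rho(Y)\subset Q_r.
\end{equation}
Put $\kappa_2=\kappa_1/24$. The point of the next lemma is that the error is linear in $\delta$.

\begin{lemma}\label{approx}
Let $r\le r_h$ and $\omega(r)\le\eps_1$. Let a convex model be $\delta$-close at scale $r$, with $\delta\le\kappa_2$. To every $u\in C(\overline{Q_r})$ that vanishes outside $\Omega$ one can assign a solution $Tu$ of $H(Tu)=0$ in $D\cap Q_{\kappa_2r}$ that vanishes on $\partial D$, with the following properties.

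The map $T$ is linear, preserves nonnegativity, and $|Tu|\le\|u\|_r$. If $|(\partial_t+L)u|\le J/d$ in $\Omega\cap Q_r$ and $e=\delta\|u\|_r+rJ$, then
\begin{equation}\label{error}
\fint_{Q_{\kappa_2r}}|u-Tu|\le Ce,\qquad\quad\|u\|_\rho\le C\fint_{Q_{2\rho}}|u|+Ce\quad\text{for }\rho\le r/4.
\end{equation}
\end{lemma}

\begin{proof}
Scale to $r=1$, so that $|b|\le\Lambda\delta$. Multiply $h$ by a constant so that $\|h\|_1=1$.

\emph{Step 1: changing the operator.} Let $\bar u$ solve $H\bar u=0$ in $\Omega\cap Q_{1/2}$ with boundary values $u$. Let $Y\in\Omega\cap Q_{1/2}$. Then $2W_Y\subset Q_{3/4}$, and \eqref{decay} and \eqref{interior} give
$$\Big(\fint_{W_Y}|D^2u|^q\Big)^{1/q}+d(Y)^{-1}\sup_{W_Y}|\nabla u|\le C(\|u\|_1+J)\,d(Y)^{\alpha_0-2}.$$
We have $Hu=(\partial_t+L)u+\tr((A-B)D^2u)-b\cdot\nabla u$. Since $q=2(n+1)$, H\"older's inequality and \eqref{close} yield
$$\Big(\fint_{W_Y}|Hu|^{n+1}\Big)^{\frac1{n+1}}\le Ce\,(1+|\log d(Y)|)\,d(Y)^{\alpha_0-2}\le Ce\,d(Y)^{\alpha_0/2-2}.$$
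By Lemma \ref{weighted} for the operator $H$,
\begin{equation}\label{frozen}
\|u-\bar u\|_{1/2}\le Ce.
\end{equation}
As $|\bar u|$ is a subsolution in $Q_{1/2}$, the second estimate in \eqref{error} follows.

\emph{Step 2: changing the domain.} Let $D^+=\{x_n>G-\delta\}$ and $h^\pm(x,t)=h(x\pm\delta e_n,t)$. Within $Q_1$, the set $D^+$ contains $\Omega$, the function $h^+$ is a solution in $D^+$, and $h^-$ is a subsolution that vanishes outside $\Omega$. By monotonicity, $h^-\le h^+$.

The solution in $D^+\cap Q_{1/2}$ with boundary values $|\bar u|$ lies between $|\bar u|$ and $\|u\|_1$. Apply Proposition \ref{model} in $Q_{1/4}$ to its translate by $\delta e_n$. This gives
$$|\bar u|\le Mh^+\quad\text{in }\overline{Q_{3\kappa_2}},\qquad M=C\|u\|_1.$$
Let $v$ solve $Hv=0$ in $D^+\cap Q_{3\kappa_2}$ with boundary values $\bar u$. By comparison, $|v|\le Mh^+$. We claim that
\begin{equation}\label{sandwich}
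|v-\bar u|\le M(h^+-h^-)\qquad\text{in }Q_{3\kappa_2}.
\end{equation}
Outside $\Omega$ this is the bound $|v|\le Mh^+$. In $\Omega\cap Q_{3\kappa_2}$, the functions $\pm(v-\bar u)-M(h^+-h^-)$ are subsolutions, and they are nonpositive on the parabolic boundary. This proves the claim.

Integrating first in $x_n$, we see that $\int_{Q_{3\kappa_2}}(h^+-h^-)\le C\delta$. Now define $Tu(x,t)=v(x-\delta e_n,t)$. The operator $H$ is also in divergence form, so Caccioppoli's inequality gives
$$\int_{Q_{\kappa_2}}|Tu-v|\le\delta\int_{Q_{2\kappa_2}}|\nabla v|\le C\delta\|u\|_1.$$
With \eqref{frozen} and \eqref{sandwich}, this proves the first estimate in \eqref{error}. The other properties hold because $T$ consists of two Dirichlet problems and a translation.
\end{proof}

We now expand $u_1$ in terms of $u_2$ at a point $Z\in\partial\Omega$ over $Q'_{1/2}$, which we translate to the origin. By Lemma \ref{envelope}, condition \eqref{ext} implies the following:
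\begin{equation}\label{pointwise}
\begin{gathered}
\text{there is an $(\ell+1)$-Lipschitz $G_0$, convex in $x'$, such that}\\
|F-G_0|\le2r\,\omega(2r)\ \text{ in }Q_r'\ \text{ for all }r\le1/4.
\end{gathered}
\end{equation}
Fix $\theta=\kappa_1\kappa_2/2$.

\begin{proposition}\label{expansion}
For suitable universal $\eps_*$ and $C_*$, assume the hypotheses of Theorem \ref{main}, with \eqref{ext} replaced by \eqref{pointwise} at $Z$, and let $\|u_1\|_{L^\infty(\cC_1)}+K_1\le1$. Then there are $r_0>0$ and numbers $a_k$ such that, with $r_k=\theta^kr_0$,
$$\|u_1-a_ku_2\|_{r_k}\le C\sigma(r_k)\|u_2\|_{r_k},\qquad|a_k|\le C,\qquad|a_j-a_k|\le C\sigma(r_k)\quad\text{for }j\ge k\ge0.$$
Here $r_0$ and $C$ depend only on $n,\lambda,\Lambda,\ell,r_*,m,K_2$.
\end{proposition}

\begin{proof}
Take $r_0$ smaller than $r_h$, $r_*/2$, $\kappa$, and the radius $\bar r$ given by Lemma \ref{backward} for $u_2$. Define
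$$E_j=\min_{a\in\R}\frac{\|u_1-au_2\|_{r_j}}{\|u_2\|_{r_j}},\qquad N_j=\frac{\|u_1\|_{r_j}}{\|u_2\|_{r_j}},$$
and let $a_j$ attain the minimum. With a universal $C_0\ge2$ fixed in Step 1, set
$$\delta_j=C_0\,\omega(2r_j)+(1+K_2)r_j,\qquad g_j=\eta(3\ell r_j)(K_1+K_2N_j).$$
Steps 1--3 prove that, for universal $\eps_0$ and $C$, and for all $i\le k$,
\begin{equation}\label{block}
\sum_{j=i}^k\delta_j\le\eps_0\qquad\Longrightarrow\qquad\frac{E_k}{r_k}\le C\Big(\frac{E_i}{r_i}+\sum_{j=i}^kg_j\Big).
\end{equation}
In those steps all indices lie between $i$ and $k$, and $\eps_0\le\min(\eps_1,\kappa_2)$.

\emph{Step 1: one model for the whole block.} Mollify $G_0$ and subtract a constant to obtain $G$ with $G(0)=0$ and $|G-G_0|\le r_k^2$. Then $|F-G|\le\delta_jr_j$ in $Q'_{r_j}$.

Let $A_j=\fint_{Q_{r_j}}A$, so that $|A_{j+1}-A_j|\le C\omega(r_j)$. Let $B$ be smooth and even, equal to $A_k$ for $|t|\le r_k^2$ and to $A_i$ for $|t|\ge r_i^2$. As $|t|$ goes from $r_{j+1}^2$ to $r_j^2$, let it run monotonically along the segment from $A_{j+1}$ to $A_j$. Then
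$$\int|B'|\le C\sum_j\omega(r_j),\qquad|B(t)-A_j|\le C\omega(r_j)\Big(1+\log\frac{r_j^2}{|t|}\Big)\quad\text{for }|t|<r_j^2.$$
So the $L^q$ average of $B-A_j$ on $Q_\rho(Y)\subset Q_{r_j}$ is at most $C\omega(r_j)(1+\log(r_j/\rho))$. The same bound holds for $A-A_j$, by \eqref{vmo}, the John--Nirenberg inequality, and comparison of the means of $A$ at successive dyadic scales. Therefore, if $C_0$ is large, $(G,B)$ is a convex model that is $\delta_j$-close at every scale $r_j$ of the block.

Let $T_j$ be the map of Lemma \ref{approx} at scale $r_j$, and put
$$h_j=\|h\|_{r_j},\qquad\tau_j(u)=\frac{T_ju}{h}(0).$$
Suppose that the error $e$ of a function $u$ at scale $r_j$ is at most $e_j$. Then so is its error at scale $r_{j+1}$, and the average of $|T_{j+1}u-T_ju|$ on $Q_{\kappa_2r_{j+1}}$ is at most $Ce_j$. Note that $\kappa_1\kappa_2r_j=2r_{j+1}$. Proposition \ref{model} and \eqref{h} give
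\begin{align}
|\tau_j(u)|+r_j\Big[\frac{T_ju}h\Big]_{\Lip(D\cap Q_{2r_{j+1}})}&\le C\frac{\|u\|_{r_j}}{h_j},\label{first}\\
|\tau_{j+1}(u)-\tau_j(u)|+r_j\Big[\frac{T_{j+1}u-T_ju}h\Big]_{\Lip(D\cap Q_{2r_{j+2}})}&\le C\frac{e_j}{h_j}.\label{increment}
\end{align}

\emph{Step 2: the denominator.} For $u_2$ we can take $e_j=2\delta_j\|u_2\|_{r_j}$. By Lemma \ref{backward}, $u_2\ge c\|u_2\|_{r_j}$ on $\cS_{\kappa_2r_j}$. If $\eps_0$ is small, \eqref{error} shows that $T_ju_2\ge\frac c2\|u_2\|_{r_j}$ somewhere in this set. Since $T_ju_2\ge0$, the lower bound in Proposition \ref{model} and \eqref{first} show that $\tau_j(u_2)$ is comparable to $\|u_2\|_{r_j}/h_j$.

Now \eqref{increment} gives $|\tau_{j+1}(u_2)-\tau_j(u_2)|\le C\delta_j\tau_j(u_2)$. For small $\eps_0$, all the $\tau_j(u_2)$ are then within a factor $2$ of each other. After multiplying $h$ by a constant, we have throughout the block
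$$c\le\tau_j(u_2)\le C,\qquad ch_j\le\|u_2\|_{r_j}\le Ch_j.$$

\emph{Step 3: the numerator.} Choose $a$ so that $u=u_1-au_2$ satisfies $\tau_k(u)=0$. In $\Omega\cap Q_{r_j}$ we have $d\le3\ell r_j$, and
$$|(\partial_t+L)u|=\Big|f_1+\frac{f_2}{u_2}(u-u_1)\Big|\le\frac{K_2\|u\|_{r_j}+g_j\|u_2\|_{r_j}}d.$$
So we can take $e_j=2\delta_j\|u\|_{r_j}+r_jg_j\|u_2\|_{r_j}$. Put
$$M_j=\frac{\|u\|_{r_j}}{r_jh_j},\qquad\cE=\sum_{j=i}^k\frac{e_j}{r_jh_j}\le2\eps_0\max_jM_j+C\sum_{j=i}^kg_j.$$

Summing \eqref{increment} from $j$ to $k-1$ gives $|\tau_j(u)|\le Cr_j\cE$. Summing it from $i$ to $j-1$, and using \eqref{first} at index $i$, gives
$$[T_ju/h]_{\Lip(D\cap Q_{2r_{j+1}})}\le C(M_i+\cE).$$
Hence $|T_ju|\le Cr_jh_j(M_i+\cE)$ in $Q_{2r_{j+1}}$. The two estimates in \eqref{error} then yield
$$M_{j+1}\le C(M_i+\cE),\qquad i\le j<k.$$

To bound $M_i$, we write $(a-a_i)\tau_i(u_2)=\tau_i(u_1-a_iu_2)-\tau_i(u)$. Thus $|a-a_i|\le C(E_i+r_i\cE)$, and so $M_i\le C(E_i/r_i+\cE)$. Altogether,
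$$\max_jM_j\le C\frac{E_i}{r_i}+C\eps_0\max_jM_j+C\sum_{j=i}^kg_j.$$
For small $\eps_0$ the middle term is absorbed. Since $E_k/r_k\le CM_k$, this proves \eqref{block}.

\emph{Step 4: joining the blocks.} Take $\eps_*$ and $r_0$ so small that $\delta_j\le\eps_0/4$ for all $j$. Split $\{0,\dots,k\}$ into successive maximal blocks as in \eqref{block}, where consecutive blocks share an endpoint. Every block but the last has $\sum\delta_j>3\eps_0/4$. So there are at most $1+3\eps_0^{-1}\sum_{j\le k}\delta_j$ blocks, and
\begin{equation}\label{joined}
\frac{E_k}{r_k}\le C\exp\Big(C_3\sum_{j\le k}\delta_j\Big)\Big(\frac{N_0}{r_0}+\sum_{j\le k}g_j\Big),
\end{equation}
with $C$ and $C_3$ universal. Set $C_*=C_0C_3/\log(1/\theta)$. Decrease $\eps_*$ and $r_0$ so that $C_*\eps_*\le1/4$ and $e^{C_3\delta_j}\le\theta^{-1/2}$.

By the doubling property in Lemma \ref{backward},
\begin{equation}\label{aj}
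|a_{j+1}-a_j|\le C(E_j+E_{j+1}).
\end{equation}
Also $|a_0|\le2N_0$ and $N_j\le|a_j|+E_j$. Writing $N^*=\max_{j\le k}N_j$, we deduce from \eqref{joined} that
$$N^*\le CN_0+C\sum_{j\le k}\theta^{j/2}\big(N_0+(j+1)r_0(K_1+K_2N^*)\big)\le CN_0+Cr_0(K_1+K_2N^*).$$
Fix $r_0$ so that also $Cr_0K_2\le1/2$. From now on, constants may depend on $r_*,m,K_2$. A Harnack chain from $X_*$ gives $N_0\le C$. So all $N_j$ and $a_j$ are bounded, and $g_j\le C\eta(3\ell r_j)$. Comparing the sums in \eqref{joined} with integrals, we obtain $E_k\le C\sigma(r_k)$.

Finally, since $C_*\eps_*\le1/4$ and $\eta\le1$,
\begin{equation}\label{sigmaprop}
(\rho/r)\,\sigma(r)\le\sigma(\rho)\le C(\rho/r)^{1/2}\sigma(r)\qquad\text{for }\rho\le r\le1.
\end{equation}
Summing \eqref{aj} now gives $|a_j-a_k|\le C\sigma(r_k)$.
\end{proof}

It remains to combine the expansion with interior estimates.

\begin{proof}[Proof of Theorem \ref{main}]
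Normalise so that $\|u_1\|_{L^\infty(\cC_1)}+K_1\le1$, and let $w=u_1/u_2$. Constants have the dependence stated in the theorem. Let $X\in\cC_{1/2}$. If $d(X)>r_0/2$, then $u_2\ge c$ in $2W_X$, and $w$ is bounded and Lipschitz in $W_X$ by \eqref{interior}.

Suppose that $d(X)\le r_0/2$. Apply Proposition \ref{expansion} at the boundary point below $X$, and let $k$ be the largest index with $r_k\ge2d(X)$. Then $2W_X\subset Q_{r_k}$, and $u_2\ge c\|u_2\|_{r_k}$ in $2W_X$ by Lemma \ref{backward}. In $2W_X$, the right-hand sides of $u_2$ and of $u_1-a_ku_2$ are bounded by $C\|u_2\|_{r_k}/r_k$. Applying \eqref{interior} to both functions, and using $r_k\le\sigma(r_k)$, we get
$$\sup_{W_X}|w-a_k|+r_k[w]_{\Lip(W_X)}\le C\sigma(r_k).$$
In view of \eqref{sigmaprop} and the bounds on $a_k$, we conclude that $|w|\le C$ in $\cC_{1/2}$, and that
\begin{itemize}
\item[(1)] $|w(X)-w(Y)|\le C\sigma(|X-Y|_p)$ if $Y\in W_X$;
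\item[(2)] $|w(X)-w(\hat X)|\le C\sigma(d(\hat X))$ if $\hat X$ lies vertically above $X$ and $d(\hat X)\le r_0/2$.
\end{itemize}

Now let $X,Y\in\cC_{1/2}$ and $r=|X-Y|_p$. Since $w$ is bounded, we may assume that $r$ is small. If $d(X)>r/\kappa$, then (1) applies. Otherwise, move both points by $(2r/\kappa)e_n$ to $\hat X$ and $\hat Y$. Then $d(\hat X)$ and $d(\hat Y)$ are comparable to $r$, and $\hat Y\in W_{\hat X}$. Using (2) twice and (1) once, we obtain $|w(X)-w(Y)|\le C\sigma(r)$.
\end{proof}

\section{Necessity of convexity and optimality of the modulus}\label{optimal}

For an open cone $\Gamma\subset\R^n$, let $\gamma_1(\Gamma)\le\gamma_2(\Gamma)\le\dots$ be the positive numbers for which $\gamma_j(\gamma_j+n-2)$ are the Dirichlet eigenvalues of $\Gamma\cap\mathbb S^{n-1}$. Orthonormal eigenfunctions extend to homogeneous harmonic functions $\phi_j$ of degree $\gamma_j$, and we take $\phi_1\ge0$.

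\begin{proof}[Proof of Theorem \ref{cones}]
(a) After a dilation, \eqref{pointwise} holds with $G_0=F_0$ and some $\omega$ with $\omega(0+)=0$. Let $a=\lim a_k$ in Proposition \ref{expansion}. Then $\|u_1-au_2\|_{r_k}\le C_\gamma r_k^\gamma\|u_2\|_{r_k}$ for all $\gamma<1$. The upper bound in Step 1 of Proposition \ref{model} uses neither convexity nor smoothness. With $u_2$ in place of $h$, it gives $|u_1/u_2-a|\le C_\gamma r_k^\gamma$ in $\Omega\cap B_{cr_k}$.

(b) By Lemma \ref{gap}, after a linear change of variables we have $\gamma_2-\gamma_1<\gamma$. We take the operator to be the Laplacian in the new variables. Fix $\eps>0$ and $\beta\notin\{\gamma_j\}$ with $\gamma_2<\beta<\gamma_1+\gamma-\eps$.

We use a three annulus argument, as in \cite{Si85}. Let $u\not\equiv0$ be harmonic in $\Omega\cap B_r$ and vanish on $\partial\Omega$, and let $\cN(r)^2=\fint_{B_r}u^2$. We claim that, for $r$ small independently of $u$,
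\begin{equation}\label{three}
\cN(r/2)\ge2^{-\beta}\cN(r)\quad\Longrightarrow\quad\cN(r/4)\ge2^{-\beta}\cN(r/2).
\end{equation}
If not, rescale a sequence of counterexamples to $r=1$, with $\cN(1/2)=1$. By uniform boundary H\"older estimates, a subsequence converges locally uniformly in $B_1$. The limit is a function $\sum c_j\phi_j$ with $\cN(1)\le2^\beta$, $\cN(1/2)=1$ and $\cN(1/4)\le2^{-\beta}$. This contradicts the strict convexity of
$$s\mapsto e^{-2\beta s}\cN(e^s)^2=\sum_j\tilde c_j^{\,2}e^{2(\gamma_j-\beta)s}.$$

For a small $\rho$, solve the Dirichlet problem in $\rho^{-1}\Omega\cap B_1$ with data $\phi_1$ and $\phi_2$, shifted by $o(1)$ in the graph direction so that they vanish on $\partial(\rho^{-1}\Omega)$. As $\rho\to0$, the solutions converge uniformly to $\phi_1$ and $\phi_2$. Scale them back to $B_\rho$ and call them $u_2$ and $u_1$ respectively. Then $u_2>0$ in $\Omega$ near $0$. Since $\beta>\gamma_2$, for small $\rho$ every nontrivial combination of $u_1,u_2$ satisfies $\cN(\rho/2)\ge2^{-\beta}\cN(\rho)>0$. By \eqref{three}, for each $a\in\R$ there is $c_a>0$ such that
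$$\sup_{B_r}|u_1-au_2|\ge c_ar^\beta\qquad\text{for }r\le\rho.$$
On the other hand, near $0$ the domain lies in a slightly larger cone, whose first degree exceeds $\gamma_1-\eps$. By comparison, $u_2\le C|x|^{\gamma_1-\eps}$. If $u_1/u_2$ were $C^\gamma$ at $0$, we would get $c_ar^\beta\le Cr^{\gamma+\gamma_1-\eps}$, which fails for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Adding dummy variables, we may take $n=2$ and write $z=x_1+ix_2$. Extend $\omega$ as a constant for large arguments. In the sector $-\pi/4\le\arg z\le5\pi/4$, define
$$g(z)=\int_0^1k\Big(\frac{-iz}s\Big)\omega(s)\frac{ds}s,\qquad k(\xi)=\frac{1+2\xi}{(1+\xi)^2}.$$
For $|\arg\xi|\le3\pi/4$, the quantities $k(\xi)-\chi_{\{|\xi|<1\}}$ and $\xi^jk^{(j)}(\xi)$, $1\le j\le3$, are bounded by $C\min(|\xi|^2,|\xi|^{-1})$. By concavity, $\omega(s)\le\omega(|z|)\max(1,s/|z|)$. Hence, with $I(r)=\int_{\min(r,1)}^1\omega\,ds/s$,
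\begin{equation}\label{g}
|g(z)-I(|z|)|+\sum_{j=1}^3|z^jg^{(j)}(z)|\le C\omega(|z|).
\end{equation}
Concavity also shows that any function with $|\phi(x)|+|x||\nabla\phi(x)|\le\omega(|x|)$ has modulus of continuity $C\omega$. Below, $\nu>0$ is a small absolute constant.

(i) Let $\Phi(z)=ze^{\nu g(z)}$ and $\Omega=\{0<\arg z+\nu\operatorname{Im}g(z)<\pi\}$. By \eqref{g} and the implicit function theorem, $\partial\Omega$ consists of two curves $\pm re^{i\varphi_\pm(r)}$, with
$$|\varphi_\pm|+r|\varphi_\pm'|+r^2|\varphi_\pm''|\le C\nu\omega(r).$$
So $\Omega$ is the epigraph of a function $F$ with $|F'|+|x_1F''|\le C\nu\omega(|x_1|)$, and $F'$ has modulus $\omega$. Take $u_2=\operatorname{Im}\Phi$ and $u_1=\operatorname{Im}(\Phi^2)$. We have $|\Phi|\ge c|z|$ and $\sin\arg\Phi\ge cd/|z|$, so $u_2\ge cd$. The quotient is $2\operatorname{Re}\Phi$. It tends to $0$ at the origin, and it is at least $cre^{\nu I(r)}$ at $re^{i\pi/4}$.

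(ii) Let $E(r)=e^{\nu g(ir)}$, which is real, and take $u_2=x_2$ and $u_1=x_1x_2E(|x|)$. With $r=|x|$,
$$\Delta u_1=x_1x_2\Big(E''+\frac{5E'}r\Big),\qquad\partial_{12}u_1=E+rE'+\frac{x_1^2x_2^2}{r^2}\Big(E''-\frac{E'}r\Big)\ge\frac E2.$$
Set $a_{11}=a_{22}=1$ and $a_{12}=-\Delta u_1/(2\partial_{12}u_1)$, so that both functions are solutions. By \eqref{g}, $|a_{12}|+|x||\nabla a_{12}|\le C\nu\omega(|x|)$, and hence \eqref{vmo} holds. The quotient is $x_1E(|x|)$.

(iii) Define $g$ with $\eta$ in place of $\omega$, and take $u_2=x_2$ and $u_1=x_1x_2\,g(i|x|)$. By \eqref{g} and concavity, $|\Delta u_1|\le Cx_2\,\eta(|x|)/|x|\le C\eta(x_2)$. The quotient is $x_1g(i|x|)$, and $g(ir)\ge\frac34\int_r^1\eta\,ds/s$.
\end{proof}

\appendix

\section{Geometric tools and lemmas}

\begin{lemma}\label{envelope}
If an $\ell$-Lipschitz domain has exterior modulus $\omega$, then \eqref{pointwise} holds at every boundary point over $Q'_{1/2}$.
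\end{lemma}

\begin{proof}
Translate the point to the origin and put $\varphi(s)=2s\,\omega(2s)$. Let $G_0(\cdot,t)$ be the supremum of all affine functions of slope at most $\ell+1$ that lie below $F(\cdot,t)+\varphi(|\cdot|)$ in $B'_{1/4}$. It is convex and $(\ell+1)$-Lipschitz in $x'$. It inherits from $F$ the bound $\ell|t-s|^{1/2}$ in time. By definition, $G_0\le F+\varphi(|x'|)$ in $Q'_{1/4}$.

For the lower bound, fix $(x',t)\in Q'_{1/4}$ and take $\xi$ from \eqref{ext}. Then $|\xi|\le\ell+1$, because $\omega\le1$. Since $|y'-x'|\,\omega(|y'-x'|)\le\varphi(|x'|)+\varphi(|y'|)$, the function
$$y'\mapsto F(x',t)+\xi\cdot(y'-x')-\varphi(|x'|)$$
is admissible. Hence $G_0(x',t)\ge F(x',t)-\varphi(|x'|)$.
\end{proof}

\begin{lemma}\label{gap}
Let $\Gamma=\{x_n>F_0(x')\}$ be a Lipschitz cone that is not convex, and let $\gamma>1/2$. Then there is $T\in GL(n)$ with $\gamma_2(T\Gamma)-\gamma_1(T\Gamma)<\gamma$.
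\end{lemma}

\begin{proof}
\emph{Step 1: a planar section.} Let $d=x_n-F_0$. Since $F_0$ is not subadditive, there are $x,y\in\Gamma$ with $d(x+y)<0$. They are linearly independent. Moving $x$ slightly along $e_n$, we may assume that $d(-x)\ne0$. A continuous function on $\R$ has only countably many local minimum values. So, moving $y$ slightly along $e_n$, we may assume that $0$ is not a local minimum value of $a\mapsto d(ax+y)$ or of $a\mapsto d(ax-y)$.

Let $\Pi$ be the plane spanned by $x$ and $y$. By these choices, every zero of $d$ in $\Pi$ is a limit of points of $\Pi$ where $d<0$. Choose linear coordinates $(p,z)\in\R^2\times\R^{n-2}$ in which $\Pi=\{z=0\}$. The set $\Sigma=\Gamma\cap\Pi$ is a union of disjoint open sectors, with angles $2\pi>\vartheta_1\ge\vartheta_2\ge\dots$. If there is only one sector, we read $\pi/\vartheta_2=\infty$.

\emph{Step 2: stretching.} Let $T_k(p,z)=(p,kz)$. Then $T_k\Gamma=\{d(p,z/k)>0\}$, and $d(p,z/k)\to d(p,0)$ locally uniformly. A wedge of angle $\vartheta$ has first degree $\pi/\vartheta$, and $2\pi/\vartheta$ is another of its degrees. Test functions with compact support in $(\Sigma\times\R^{n-2})\cap\mathbb S^{n-1}$ therefore give
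$$\limsup_k\gamma_2(T_k\Gamma)\le\min(2\pi/\vartheta_1,\ \pi/\vartheta_2).$$

Let $\phi\ne0$ be a weak limit in $H^1(\mathbb S^{n-1})$ of normalised first eigenfunctions. It vanishes almost everywhere in $\{d(p,0)<0\}$. It is continuous on almost every circle on which $z$ is constant, and by Step 1 it vanishes there at all points with $p\notin\Sigma$. So $\phi$ is supported in the wedges, and its restriction to each of them has zero trace. This gives $\liminf_k\gamma_1(T_k\Gamma)\ge\pi/\vartheta_1$. Thus
\begin{equation}\label{limitgap}
\limsup_k(\gamma_2-\gamma_1)(T_k\Gamma)\le\min\Big(\frac\pi{\vartheta_1},\ \frac\pi{\vartheta_2}-\frac\pi{\vartheta_1}\Big).
\end{equation}

\emph{Step 3: the coordinates in $\Pi$.} If $\vartheta_1>\pi$, a linear map of $\Pi$ makes the complementary sector as narrow as we like. Then $\pi/\vartheta_1<\gamma$.

Otherwise all sectors are convex, so $x$ and $y$ lie in different ones. Each of these two can be given an angle larger than $\pi-\eps$ by a linear map of positive determinant. Join the two maps by a path of invertible maps. Along it, compare the angle of the sector of $x$ with the largest of the other angles. Both are continuous and at most $\pi$. Either they coincide somewhere, or at one end of the path both exceed $\pi-\eps$. In both cases the right-hand side of \eqref{limitgap} is less than $\gamma$ if $\eps$ is small.
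\end{proof}

\end{document}
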